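\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

\title{A Short Proof of the Classification of Large Outflow Boundary Layers
for the Full Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Wang, Y.~Wang and Q.~Yu recently determined all boundary data that admit a
boundary layer solution to the outflow problem for the one-dimensional full
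compressible Navier-Stokes equations. We give a short proof of their theorem,
including the decay estimates. A single invariant curve serves the subsonic,
transonic and supersonic cases. Its slope solves a Riccati equation, which
shows when the curve is monotone. The vertical distance from a solution to the
curve solves a homogeneous linear equation, which shows which solutions reach
the far field. Neither a center manifold nor a normal form is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal polytropic gas on the half-line
$\Rp=(0,+\infty)$ is described by
\begin{equation}\label{eq:NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\
\bigl[\rho\bigl(e+\tfrac12u^2\bigr)\bigr]_t
+\bigl[\rho u\bigl(e+\tfrac12u^2\bigr)+pu\bigr]_x
=\kappa\theta_{xx}+\mu(uu_x)_x,
\end{cases}
\qquad p=R\rho\theta,\quad e=\frac{R\theta}{\gamma-1}.
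\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the temperature
$\theta>0$, while $\mu,\kappa,R>0$ and $\gamma>1$ are constants. In the outflow
problem one prescribes
\begin{equation}\label{eq:BC}
(u,\theta)(t,0)=(u_-,\theta_-),\qquad
(\rho,u,\theta)(t,+\infty)=(\rho_+,u_+,\theta_+),
\end{equation}
with $u_-<0$ and $\rho_+,\theta_\pm>0$. Stationary solutions of
\eqref{eq:NS}--\eqref{eq:BC} are called boundary layer solutions. Their role in
the large-time behavior of half-space flows is explained by Matsumura
\cite{Matsumura}.

For barotropic gases the stationary problem is a scalar ODE. It was solved by
Matsumura and Nishihara \cite{MN} for inflow and by Kawashima, Nishibata and Zhu
\cite{KNZ} for outflow. For the full system it is a planar ODE, the one that
Gilbarg \cite{Gilbarg} studied in constructing shock profiles. Layers of small
amplitude were obtained from center manifold theory by Qin and Wang \cite{QW}
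for inflow and by Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} for
outflow. Wang, Yang and Yu \cite{WYY} removed the smallness assumption for
inflow.

For outflow, layers of arbitrary amplitude were classified by Wang, Wang and Yu
\cite{WWY}. Their answer depends on the far-field Mach number and on one
combination of the transport coefficients:
\begin{equation}\label{eq:Mzeta}
M_+:=\frac{|u_+|}{\sqrt{R\gamma\theta_+}},\qquad
\zeta:=\frac2\mu-\frac{R}{\kappa(\gamma-1)}+2\sqrt{\frac{R}{\kappa\mu}}.
\end{equation}
Their proof, the only one we know, lists five possible continuations of a
separatrix, excludes three, and separates the other two by a comparison
estimate for $(\theta-\theta_+)/(u-u_+)^2$. It then uses the classification of
saddle-nodes when $M_+=1$, follows the crossings of the nullclines when
$M_+\ge1$, and refers to \cite{KNNZ} for the decay rates.

The purpose of this paper is to prove the same theorem more simply. We
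construct one invariant graph for all values of $M_+$ and use three identities,
each obtained by a single differentiation.
\begin{itemize}
\item The identity \eqref{eq:sign} shows that $u_x\theta_x$ vanishes at most
three times. It gives the continuation of the graph, piecewise monotonicity and
convergence, and it replaces the study of nullcline crossings.
\item The Riccati equation \eqref{eq:Riccati} for the slope of the graph
contains $\zeta$ explicitly. It replaces the five continuations and the
comparison estimate.
\item The linear equation in \eqref{eq:z} for the distance to the graph
identifies the solutions that converge to the far field. When $M_+=1$ it has an
explicit integrating factor, which replaces both the saddle-node classification
and the center manifold.
\end{itemize}
Apart from elementary ODE theory, we use only the local stable manifold theorem
and linearized stability.

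Several of the underlying ideas are borrowed. The phase-plane approach goes back
to \cite{Gilbarg}. The first identity is a form of the classical argument that
planar competitive systems have eventually monotone orbits; see Hirsch
\cite{Hirsch}. The third is the cofactor equation of an invariant curve, as in
Darboux theory \cite[Chapter~8]{DLA}. We analyze the Riccati equation with a
barrier and a logarithmically divergent integral, two devices that \cite{WWY}
applies to the quotient above.

Section~2 states the theorem. Section~3 reduces the problem to the plane,
constructs the invariant graph, and then treats the three regimes.

\section{Main Result}

By a \emph{boundary layer solution} we mean a non-constant smooth solution on
$[0,+\infty)$, with $\rho>0$ and $\theta>0$, of
\begin{equation}\label{eq:BL}
\begin{cases}
(\rho u)_x=0,\qquad (\rho u^2+p)_x=\mu u_{xx},\\
\bigl[\rho u\bigl(e+\tfrac12u^2\bigr)+pu\bigr]_x=(\kappa\theta_x+\mu uu_x)_x,\\
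(u,\theta)(0)=(u_-,\theta_-),\qquad
(\rho,u,\theta)(+\infty)=(\rho_+,u_+,\theta_+).
\end{cases}
\end{equation}
For $u_+<0$, set $S_+:=(u_+,\theta_+)$ and
$S_*=(u_*,\theta_*):=((1+\alpha_1)u_+,(1+\alpha_2)\theta_+)$, where
\[
\alpha_1:=\frac{2(1-M_+^2)}{M_+^2(\gamma+1)},\qquad
\alpha_2:=\frac{2(M_+^2-1)(M_+^2\gamma+1)(\gamma-1)}{M_+^2(\gamma+1)^2}.
\]
These points are the equilibria of the system \eqref{eq:utheta} below. Its
Jacobian matrices at $S_+$ and $S_*$ are, respectively,
\begin{gather*}
A=\begin{pmatrix}
\dfrac{(M_+^2\gamma-1)\rho_+u_+}{M_+^2\gamma\mu}&\dfrac{R\rho_+}{\mu}\\[3mm]
\dfrac{\rho_+u_+^2}{M_+^2\gamma\kappa}&\dfrac{R\rho_+u_+}{\kappa(\gamma-1)}
\end{pmatrix},\\[2mm]
\widetilde A=\begin{pmatrix}
\dfrac{(M_+^2\gamma^2-3M_+^2\gamma+3\gamma-1)\rho_+u_+}
      {(M_+^2(\gamma-1)+2)\mu\gamma}&
\dfrac{R\rho_+M_+^2(\gamma+1)}{(M_+^2(\gamma-1)+2)\mu}\\[3mm]
\dfrac{\rho_+u_+^2(2M_+^2\gamma-\gamma+1)}{M_+^2\gamma(\gamma+1)\kappa}&
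\dfrac{R\rho_+u_+}{\kappa(\gamma-1)}
\end{pmatrix}.
\end{gather*}
Curves are taken without their endpoints. A curve is \emph{monotone} if $\theta$
is a monotone function of $u$ along it.

\begin{theorem}[Wang, Wang and Yu {\cite[Theorem~2.1]{WWY}}]\label{thm:main}
Let $\rho_+>0$, $\theta_\pm>0$ and $u_-<0$. If $u_+\ge0$, then \eqref{eq:BL}
has no boundary layer solution. If $u_+<0$, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textbf{Subsonic case} $(0<M_+<1)$. There are two distinct curves
$\Gamma_1,\Gamma_2$ in the $(u,\theta)$-plane such that a boundary layer
solution exists if and only if $(u_-,\theta_-)\in\Gamma_1\cup\Gamma_2$. At $S_+$
both curves are tangent to the line
\[
\rho_+u_+^2(u-u_+)+M_+^2\gamma\kappa
\Bigl(\frac{R\rho_+u_+}{\kappa(\gamma-1)}-\lambda_2\Bigr)(\theta-\theta_+)=0,
\]
where $\lambda_2$ is the negative eigenvalue of $A$.

\item \textbf{Transonic case} $(M_+=1)$. There are two distinct curves
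$\Gamma_3,\Gamma_4$, and an open region $\Sigma_1$ bounded above by them and
below by $\theta=0$, such that a boundary layer solution exists if and only if
$(u_-,\theta_-)\in\Sigma_1\cup\Gamma_3\cup\Gamma_4$. At $S_+$ both curves are
tangent to the line
\[
\mu u_+(u-u_+)-\kappa(\gamma-1)(\theta-\theta_+)=0.
\]

\item \textbf{Supersonic case} $(M_+>1)$. There are two distinct curves
$\Gamma_5,\Gamma_6$, and an open region $\Sigma_2$ bounded above by them and
below by $\theta=0$, such that a boundary layer solution exists if and only if
$(u_-,\theta_-)\in\Sigma_2\setminus\{S_+\}$. At $S_*$ both curves are tangent to
the line
\[
(\widetilde A_{11}-\lambda_4)(u-u_*)+\widetilde A_{12}(\theta-\theta_*)=0,
\]
where $\lambda_4$ is the negative eigenvalue of $\widetilde A$.
\end{enumerate}
The curves $\Gamma_1,\Gamma_3,\Gamma_5$ are monotone. The curves
$\Gamma_2,\Gamma_4,\Gamma_6$ are monotone if $\zeta\le0$ and non-monotone if
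$\zeta>0$. Every boundary layer solution is piecewise monotone, and there are
constants $c,C_n>0$, depending on the data, such that for $x\ge0$ and
$n=0,1,2,\dots$
\begin{equation}\label{eq:decay}
\Bigl|\frac{\md^n}{\md x^n}(\rho-\rho_+,u-u_+,\theta-\theta_+)\Bigr|\le
\begin{cases}
C_n\me^{-cx},&M_+\ne1,\\
C_n(1+x)^{-n-1},&M_+=1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
In each case the two curves are the halves of one smooth graph; see
Figure~\ref{fig}. As in \cite{WWY}, the half $\Gamma_2$, $\Gamma_4$ or
$\Gamma_6$ is unbounded if $\zeta\le0$ and returns to $\theta=0$ if $\zeta>0$.
\end{remark}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.6cm,y=3cm]
\fill[gray!15] (0.3,0) .. controls (0.42,0.16) and (0.54,0.29) .. (0.667,0.389)
 .. controls (1.05,0.69) and (1.8,0.94) .. (2.45,0.94)
 .. controls (2.95,0.94) and (3.4,0.5) .. (3.65,0) -- cycle;
\draw[->] (0,0) -- (3.9,0) node[right] {$v$};
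\draw[->] (0,0) -- (0,1.25) node[above] {$T$};
\draw[dashed,domain=0:1.25,samples=40] plot (\x,{\x*(1.25-\x)});
\draw[dashed,domain=0:2.65,samples=60]
 plot (\x,{0.21875+0.5*(\x-1.25)*(\x-1.25)});
\draw[very thick] (0.3,0) .. controls (0.42,0.16) and (0.54,0.29)
 .. (0.667,0.389) .. controls (1.05,0.69) and (1.8,0.94) .. (2.45,0.94)
 .. controls (2.95,0.94) and (3.4,0.5) .. (3.65,0);
\fill (0.667,0.389) circle[radius=2pt] node[above=2pt] {$S_*$};
\fill (1,0.25) circle[radius=2pt] node[above right] {$S_+$};
\node[below] at (0.3,0) {$\ell$};
\node[below] at (1.25,0) {$a$};
\node[below] at (3.65,0) {$r$};
\node at (0.14,0.3) {$f$};
\node at (2.73,1.18) {$g$};
\node at (0.58,0.13) {$\Gamma^-$};
\node at (1.45,0.9) {$\Gamma^+$};
\node at (2.6,0.35) {$\Sigma$};
\end{tikzpicture}
\caption{A sketch for $M_+>1$ and $\zeta>0$, in the variables of Section~3.
The dashed curves are the nullclines.}
\label{fig}
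\end{figure}

\section{Proof of the Main Result}

\subsection{Reduction to a planar autonomous system}

A solution of \eqref{eq:BL} has $\rho u\equiv\rho(0)u_-<0$. Hence $u<0$
throughout and $\rho_+u_+<0$, which settles the case $u_+\ge0$. From now on
$u_+<0$ and $\rho=\rho_+u_+/u$.

Integrating the other two equations once shows that $u_x$ and $\theta_x$ have
limits at $+\infty$. These limits vanish because $u$ and $\theta$ converge. This
fixes the constants of integration, and the two equations become
\begin{equation}\label{eq:utheta}
\begin{cases}
\mu u_x=\rho_+u_+\Bigl(u-u_++\dfrac{R\theta}{u}-\dfrac{R\theta_+}{u_+}\Bigr),
\\[3mm]
\kappa\theta_x=\rho_+u_+\Bigl(\dfrac{R(\theta-\theta_+)}{\gamma-1}
+\dfrac{R\theta_+}{u_+}(u-u_+)-\dfrac{(u-u_+)^2}{2}\Bigr).
\end{cases}
\end{equation}
Introduce the variables and constants
\begin{gather*}
v:=\frac{u}{u_+},\qquad T:=\frac{R\theta}{u_+^2},\qquad
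s:=\frac{\rho_+|u_+|}{\mu}\,x,\\
b:=\frac1{\gamma M_+^2},\qquad a:=1+b,\qquad
k:=\frac{\mu R}{\kappa(\gamma-1)},\qquad \omega:=\sqrt{(\gamma-1)k},
\end{gather*}
so that $\mu\zeta=2-k+2\omega$. A dot will denote $\md/\md s$ and a prime
$\md/\md v$. Then \eqref{eq:utheta} reads
\begin{equation}\label{eq:sys}
\dot v=\frac{f(v)-T}{v},\qquad \dot T=k\bigl(g(v)-T\bigr),
\end{equation}
where
\[
f(v):=v(a-v),\qquad g(v):=b+\frac{\gamma-1}{2}\bigl((v-a)^2-b^2\bigr).
\]
We use the same names for corresponding points and sets of the $(u,\theta)$- and
$(v,T)$-planes. Thus boundary layer solutions are exactly the non-constant
solutions of \eqref{eq:sys} that start at the boundary data, stay in
$Q:=(0,\infty)^2$ for $s\ge0$, and converge to $S_+=(1,b)$.

With $v_*:=1+\alpha_1>0$ we have
\begin{equation}\label{eq:gf}
g(v)-f(v)=\frac{\gamma+1}{2}(v-1)(v-v_*),\qquad f(v_*)=(1+\alpha_2)b,
\end{equation}
so the equilibria are $S_+$ and $S_*$. Put
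\[
v_0:=\min\{1,v_*\}\in(0,a),\qquad S:=(v_0,f(v_0))\in Q.
\]
Then $S=S_+$ if $M_+\le1$ and $S=S_*$ if $M_+\ge1$. At an equilibrium, the
Jacobian matrix of \eqref{eq:sys} is
\[
J=\begin{pmatrix}f'/v&-1/v\\ kg'&-k\end{pmatrix},\qquad
\det J=\frac kv(g-f)'.
\]
By \eqref{eq:gf}, $\det J\le0$ at $S$, with equality only if $M_+=1$. For
$M_+\ge1$ the trace at $S_+$ is $b-1-k<0$. Therefore the eigenvalues at $S$
satisfy
\[
\lambda_-<0\le\lambda_+,\qquad \lambda_+=0\iff M_+=1.
\]
By the first row and the trace of $J$, the eigenvector of $\lambda_-$ has slope
\begin{equation}\label{eq:slope}
f'(v_0)-\lambda_-v_0=(k+\lambda_+)v_0>0.
\end{equation}

\begin{lemma}\label{lem:sign}
Along a non-constant solution of \eqref{eq:sys} in $Q$, the product
$\dot v\dot T$ has at most three zeros. At a zero with $v<a$, it changes sign
from positive to negative.
\end{lemma}

\begin{proof}
The functions $X:=v\dot v=f(v)-T$ and $Y:=\dot T$ never vanish together. They
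satisfy $\dot X=(a/v-2)X-Y$ and $\dot Y=\omega^2(1-a/v)X-kY$. Hence
\begin{equation}\label{eq:sign}
\frac{\md}{\md s}(XY)=\omega^2\Bigl(1-\frac av\Bigr)X^2-Y^2
\qquad\text{wherever }XY=0.
\end{equation}
This is negative if $v<a$. If $v\ge a$, then $f(v)\le0$ and so $X<0$. Thus the
solution meets the line $v=a$ at most once, and at a zero with $v>a$ we have
$Y=0$, which makes \eqref{eq:sign} positive. So there is at most one zero in
each of the sets $v>a$, $v=a$ and $v<a$.
\end{proof}

In particular, $u$, $\theta$ and $\rho=\rho_+/v$ are piecewise monotone for every
boundary layer solution.

\subsection{The invariant graph}

We use the local stable manifold theorem in the following form
\cite[Theorem~3.2.1]{GH}. \emph{If a smooth planar vector field has an
equilibrium with eigenvalues $\lambda_-<0\le\lambda_+$, then a smooth, locally
invariant curve passes through it, tangent to the eigenvector of $\lambda_-$.}
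A graph $T=\phi(v)$ is invariant under \eqref{eq:sys} when
\begin{equation}\label{eq:phi}
(\phi-f)\,\sigma=k(\phi-g),\qquad\text{where }\sigma:=\frac{\phi'}{v}.
\end{equation}
The motion on it is then $\dot v=-w(v)$, where $w:=(\phi-f)/v$.

\begin{proposition}\label{prop:graph}
Equation \eqref{eq:phi} has a smooth positive solution $\phi$ on an interval
$(\ell,r)$, with $0\le\ell<v_0<a<r\le\infty$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w$ has the sign of $v-v_0$, $w'(v_0)=-\lambda_->0$ and
$\sigma(v_0)=k+\lambda_+$;
\item $\phi'>0$ on $(\ell,a)$, and $\phi\to0$ at each finite endpoint of
$(\ell,r)$;
\item if $\zeta\le0$, then $r=\infty$ and $\phi'>0$ everywhere; if $\zeta>0$,
then $r<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: continuation.} By \eqref{eq:slope}, the stable manifold of $S$ is
locally an increasing graph satisfying (i). Its two halves are orbits that
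converge to $S$ with $\dot v\dot T=\phi'\dot v^2>0$. Follow each of them backward
as long as it stays in $D:=(0,a)\times(0,\infty)$. By Lemma~\ref{lem:sign},
$\dot v\dot T$ remains positive, since after a zero it would stay negative. So
both halves are increasing graphs on which $w\ne0$.

Neither half can end at a point of $D$. Such a point would be an equilibrium,
and the equilibria lie on the graph of $g$, which passes through $S$ and
decreases on $(0,a)$. On the left half we have $0<\phi<f$, and $f(0)=0$, so this
half ends at a point $(\ell,0)$. On the right half, $\phi'=kv(\phi-g)/(\phi-f)$
is bounded wherever $\phi$ is large. So $\phi$ does not blow up, and this half
reaches $v=a$.

For $v\ge a$ we have $f\le0$. Hence \eqref{eq:phi} is regular, and $w>0$, as long
as $\phi>0$. Let $r>a$ be the endpoint of the maximal positive solution. If
$r<\infty$, then $f(r)<0$ and so $\phi'$ is bounded near $r$. Thus $\phi$ has a
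limit at $r$, which is $0$ by maximality. This proves (i) and (ii).

\emph{Step 2: the sign of $\zeta$.} Differentiate \eqref{eq:phi}, using
$\phi'=v\sigma$, $f'=a-2v$ and $kg'=\omega^2(v-a)$. The result is
\begin{equation}\label{eq:Riccati}
(\phi-f)\,\sigma'=a(\sigma+\omega^2)-vP(\sigma),
\end{equation}
where
\[
P(\sigma):=\sigma^2+(2-k)\sigma+\omega^2=(\sigma-\omega)^2+\mu\zeta\,\sigma.
\]

Let $\zeta\le0$. Then $\sigma(v_0)\ge k>\omega$ and $P(\omega)\le0$. By
\eqref{eq:Riccati}, $\sigma'>0$ at any point $v>v_0$ where $\sigma=\omega$. Hence
$\sigma>\omega$ on $(v_0,r)$. So $\phi'>0$, and $r=\infty$ by (ii).

Let $\zeta>0$, and suppose that $r=\infty$. For large $v$ we have $g>f$, so
\eqref{eq:phi} gives $\sigma<k$, and therefore $0<\phi-f\le Cv^2$. Since $P>0$ on
$[0,k]$, there is $\varepsilon>0$ with $P\ge\varepsilon$ on $[-\varepsilon,k]$.
By \eqref{eq:Riccati}, for large $v$,
\[
\sigma'\le-\frac{\varepsilon}{2Cv}\qquad\text{whenever }\sigma\ge-\varepsilon.
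\]
As $\int^\infty\md v/v$ diverges, $\sigma$ falls below $-\varepsilon$ and stays
there. Then $\phi'\le-\varepsilon v$ for large $v$, contradicting $\phi>0$.
\end{proof}

Let $\Gamma$ be the graph of $\phi$, let $\Gamma^-$ and $\Gamma^+$ be its parts in
$v<v_0$ and $v>v_0$, and set
\[
\Sigma:=\{(v,T):\ \ell<v<r,\ 0<T<\phi(v)\}.
\]
According to the regime, we call $\Gamma^-$ by the name $\Gamma_1$, $\Gamma_3$ or
$\Gamma_5$, we call $\Gamma^+$ by the name $\Gamma_2$, $\Gamma_4$ or $\Gamma_6$,
and we call $\Sigma$ by the name $\Sigma_1$ or $\Sigma_2$.

The statements of Theorem~\ref{thm:main} about the shape of these curves now
follow. Monotonicity is given by (ii) and (iii): if $\zeta>0$, then $\Gamma^+$
first rises and later returns to $T=0$. The tangent of $\Gamma$ at $S$ is the
stable eigendirection. In case (a) it is given by the second row of
$A-\lambda_2I$, and in case (c) by the first row of $\widetilde A-\lambda_4I$. In
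case (b) it is $T-b=k(v-1)$, by \eqref{eq:slope}. These are the three stated
lines.

It remains to find the solutions that converge to $S_+$. By (ii), $\Gamma$ is the
boundary of $\Sigma$ relative to $Q$. Since $\Gamma$ is invariant, uniqueness
shows that \emph{a solution in $Q$ can neither enter nor leave $\Gamma$ or
$\Sigma$}. By (i), every solution on $\Gamma$ converges to $S$ exponentially. For
any solution with $\ell<v<r$, put $z:=T-\phi(v)$. Then
$\dot z=k(g-T)-\sigma(f-T)$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:z}
\dot v=-w(v)-\frac zv,\qquad \dot z=\bigl(\sigma(v)-k\bigr)z.
\end{equation}

\begin{lemma}\label{lem:conv}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M_+\ne1$, every solution in $Q$ that converges to $S$ lies on $\Gamma$.
\item If $M_+\ge1$, every solution starting in $\Sigma$ stays in $\Sigma$ for all
$s\ge0$ and converges to an equilibrium.
\end{enumerate}
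\end{lemma}

\begin{proof}
(i) We have $\sigma(v)-k\to\lambda_+>0$, so $|z|$ is eventually non-decreasing.
Since $z\to0$, it vanishes for large $s$.

(ii) The solution stays in $\Sigma$ as long as it stays in $Q$. There $\dot v>0$
if $v<v_0$, because $T<\phi<f$, and $\dot v<0$ if $v\ge a$. So $v$ remains in a
compact interval $K\subset(0,\infty)$. Since $b\le1/\gamma$, we have
$\min g=b(1-\frac{\gamma-1}{2}b)>0$. The equation $\dot T=k(g(v)-T)$ therefore
keeps $T$ between the positive numbers $\min\{T(0),\min g\}$ and
$\max\{T(0),\max_Kg\}$. Thus the solution stays in a compact subset of $Q$ and is
global. By Lemma~\ref{lem:sign} both components are eventually monotone, so it
converges, necessarily to an equilibrium.
\end{proof}

\subsection{Subsonic case: \texorpdfstring{$0<M_+<1$}{0<M<1}}\label{sec:sub}

Here $S=S_+$. By Lemma~\ref{lem:conv}(i), the non-constant solutions converging
to $S_+$ are exactly those on $\Gamma^-\cup\Gamma^+$, and they converge
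exponentially. Each derivative of $(\rho,u,\theta)$ is, by \eqref{eq:sys}, a
smooth function of $(v,T)$ that vanishes at $S_+$. So all derivatives decay at
the same rate. This proves (a) and the corresponding estimate \eqref{eq:decay}.

\subsection{Transonic case: \texorpdfstring{$M_+=1$}{M=1}}

Now $S=S_+$ is the only equilibrium. By Lemma~\ref{lem:conv}(ii), all solutions
starting in $\Sigma$ converge to it, as do those on $\Gamma$. Conversely,
consider a solution in $Q$ that converges to $S_+$ and does not lie on $\Gamma$.
For large $s$, the function $z$ is defined and nonzero. Equation \eqref{eq:phi}
can be written as $vw\,(k-\sigma)=k(g-f)$, so \eqref{eq:gf} gives
\[
k-\sigma=\nu w,\qquad
\nu(v):=\frac{k(\gamma+1)}{2v}\Bigl(\frac{v-1}{w(v)}\Bigr)^2.
\]
The function $\nu$ is smooth and positive by Proposition~\ref{prop:graph}(i).
With $E(v):=\exp\int_1^v\nu$, we obtain from \eqref{eq:z}
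\begin{equation}\label{eq:E}
\frac{\md}{\md s}\,\frac{E(v)}{z}=\frac{E\nu}{z}\,(\dot v+w)
=-\frac{E\nu}{v}\longrightarrow-\nu(1),
\qquad\text{hence}\qquad sz(s)\longrightarrow-\frac1{\nu(1)}<0.
\end{equation}
So the solution lies in $\Sigma$ for large $s$, and hence for all $s\ge0$. This
proves (b).

For the decay, we show by induction that every solution converging to $S_+$
satisfies
\begin{equation}\label{eq:alg}
\frac{\md^n}{\md s^n}(v-1,z)=O(s^{-n-1})\qquad\text{as }s\to\infty.
\end{equation}
We use the following fact, which follows by comparison with $\pm Cs^{-j}$:
\begin{equation}\label{eq:fact}
\dot\eta=-q(s)\eta+O(s^{-j}),\quad q(s)\to q_0>0
\qquad\Longrightarrow\qquad \eta=O(s^{-j}).
\end{equation}
By \eqref{eq:E}, either $z\equiv0$ or $z=O(s^{-1})$. The case $n=0$ follows from
\eqref{eq:z} and \eqref{eq:fact}, with $\eta=v-1$ and $q=w(v)/(v-1)\to w'(1)>0$.

Let $n\ge1$ and assume \eqref{eq:alg} for all lower orders. Write $v^{(n)}$ for
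$\md^nv/\md s^n$. For any smooth $G$, the chain rule gives
\[
\frac{\md^j}{\md s^j}\bigl(G(v)-G(1)\bigr)=O(s^{-j-1})\quad(0\le j<n),\qquad
\frac{\md^n}{\md s^n}G(v)=G'(v)v^{(n)}+O(s^{-n-2}).
\]
Since $\sigma(1)=k$, differentiating the second equation of \eqref{eq:z} $n-1$
times gives $z^{(n)}=O(s^{-n-1})$. Differentiating the first one $n$ times then
gives
\[
\frac{\md}{\md s}v^{(n)}=-\Bigl(w'(v)-\frac z{v^2}\Bigr)v^{(n)}+O(s^{-n-1}),
\]
and \eqref{eq:fact} completes the induction. As $u=u_+v$, $\rho=\rho_+/v$ and
$T=\phi(v)+z$, the estimate \eqref{eq:decay} follows.

\subsection{Supersonic case: \texorpdfstring{$M_+>1$}{M>1}}

Here $S=S_*$ and $v_0<1$. Since $w(1)>0$, we have $b=f(1)<\phi(1)$, so $S_+$
belongs to the open set $\Sigma$. A solution in $Q$ converging to $S_+$ therefore
lies in $\Sigma$ for large $s$, and hence for all $s\ge0$. Conversely, by
Lemma~\ref{lem:conv}, a solution starting in $\Sigma$ converges to an equilibrium
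other than $S_*$, that is, to $S_+$. Removing the constant solution gives (c).

At $S_+$ the matrix $J$ has positive determinant and negative trace, so its
eigenvalues have negative real parts. By linearized stability the convergence is
exponential, and the derivatives are estimated as in Section~\ref{sec:sub}.
Theorem~\ref{thm:main} is proved. \qed

\medskip
We close with two remarks.

\begin{remark}
There is a physical reason why one graph suffices. For $M_+>1$, the point $S_*$,
with density $\rho_+/v_*$, is the subsonic state related to the far field by the
Rankine-Hugoniot conditions. The two states have the same fluxes, so they define
the same system \eqref{eq:utheta}. Thus $\Gamma_5$ and $\Gamma_6$ are the curves
$\Gamma_1$ and $\Gamma_2$ of the far-field state $S_*$.
\end{remark}

\begin{remark}
The argument concerns the stationary problem only. It does not address the
time-asymptotic stability of large boundary layers, which is left open in
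\cite{WWY}.
\end{remark}

\end{document}
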